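# The nondeterministic co-lex width of a regular language is computable and NEXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nondeterministic width of a regular language is the least co-lexicographic width of an NFA accepting it. Whether it is computable was open, because no bound was known on the size of an optimal NFA. We prove that it is computable and determine its complexity. Deciding whether the width is at most $p$ is NEXPTIME-complete, both for DFA and for NFA input. For DFA input and fixed $p$, the problem is in P when $p\le3$ and NP-complete when $p\ge4$. An NFA of optimal width and doubly exponential size always exists, and doubly exponential size is sometimes necessary.

## 1. Introduction

Co-lex orders [5, 6] generalize Wheeler orders [9]. An automaton of co-lex width $p$ can be stored in $O(\log(p|\Sigma|))$ bits per transition and searched in time roughly $p^2$ per character. Let $\operatorname{width}^D(L)$ and $\operatorname{width}^N(L)$ be the least widths of a DFA and of an NFA for $L$. The second can be superpolynomially smaller than the first [7].

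**Previous results.** Cotumaccio, D'Agostino, Policriti and Prezza [6] showed that $\operatorname{width}^D$ is computable. Becker et al. [2] decide $\operatorname{width}^D(L)<p$ in time $O(m^p)$ from a DFA with $m$ transitions, and prove this optimal under SETH.

For $\operatorname{width}^N$, only width 1 was understood. There the two widths coincide, and the problem is in P for DFA input [1] and PSPACE-complete for NFA input [8]. Beyond this, Becker et al. [2] write that "nothing else (not even computability) is known". They identify the missing bound on the size of an optimal NFA as the obstacle. I know of no later progress on the question.

**New results.**

**Theorem 1.** Let $L$ be accepted by an $n$-state NFA over $\sigma\ge2$ letters, and let $\mu\le2^{n^2}$ be the size of its syntactic monoid.

1. Some NFA for $L$ of width $\operatorname{width}^N(L)$ has at most $n(\mu^2+2)\sigma^{4\mu^2}$ states. In particular, $\operatorname{width}^N$ is computable.
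2. There are binary DFAs with $O(k^2)$ states such that every equivalent NFA of minimum width has at least $2^{2^{k-1}}$ states.

**Theorem 2.** The complexity of deciding $\operatorname{width}^N(L)\le p$ is as follows.

| input | fixed $p\in\{1,2,3\}$ | fixed $p\ge4$ | $p$ part of the input |
|---|---|---|---|
| DFA | in P | NP-complete | NEXPTIME-complete |
| NFA | PSPACE-complete | NEXPTIME-complete | NEXPTIME-complete |

The lower bounds in the last two columns hold over a binary alphabet.

Only the case $p=1$ was known. Theorem 2 rules out a polynomial-time algorithm for the general problem unconditionally. Unless P = NP, it also rules out any analogue of the $O(m^p)$ algorithm of [2].

**Method.** Both theorems rest on an exact characterization of $\operatorname{width}^N$ (Theorem 6). Near either side of a periodic infinite word, an NFA of width $p$ behaves as if it had $p$ states. We show that finitely many of these local pictures, if they are compatible, can be assembled into an NFA of width $p$.

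Three classical ideas are used. NFA states are described by sets of DFA states, as in Kameda and Weiner [10]. Idempotents are inserted into a sliding window, as in the delay theorem of Straubing and Tilson [14, 15]. The new difficulty is that these insertions must respect the co-lex order. The hardness proof checks long words with many small automata, as in Kozen [12].

## 2. Preliminaries

The alphabet $\Sigma$ is totally ordered. The co-lex order $\prec$ compares finite or left-infinite words from right to left, a proper suffix being smaller. For nonempty $\gamma$, write $\gamma^\omega$ for the left-infinite word $\cdots\gamma\gamma$. Each finite word $x$ lies on one *side* of $\gamma^\omega$, below or above, and $x\gamma$ lies on the same side as $x$.

Languages are nonempty. An NFA has one initial state $s$, and all its states are reachable. Let $I_r$ be the set of words reaching state $r$. Let $\lambda(r)$ be the set of labels entering $r$, where $\lambda(s)$ also contains a least symbol $\#$. A *co-lex order* [6] is a partial order on states such that $r<r'$ implies:

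1. $\max\lambda(r)\preceq\min\lambda(r')$;
2. if $r_0\xrightarrow{a}r$ and $r_0'\xrightarrow{a}r'$, then $r_0\le r_0'$.

The width of an order is the size of its largest antichain. The width of an NFA is the least width of a co-lex order on it. It is at most the number of states, and deleting useless states does not increase it.

**Lemma 3** ([5]). If $r<r'$, $x\in I_r$, $y\in I_{r'}$ and $y\preceq x$, then $x,y\in I_r\cap I_{r'}$.

*Proof.* Use induction on $|y|$. Axiom 1 excludes $y=\varepsilon$ and forces $x=x'a$ and $y=y'a$ with the same last letter. Take $a$-predecessors $r_0$ of $r$ and $r_0'$ of $r'$ with $x'\in I_{r_0}$ and $y'\in I_{r_0'}$. By Axiom 2, $r_0\le r_0'$. So both $x'$ and $y'$ reach both predecessors, trivially if these are equal and by induction otherwise. ∎

Let $X$ be a finite, possibly empty, set of left-infinite words that is closed under deleting the last letter. Write $x\approx y$ if $x$ and $y$ lie on the same side of every member of $X$. This relation has at most $|X|+1$ classes, each convex for $\prec$. It is a right congruence, because
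$$\xi b\prec xa\iff b\prec a\ \text{ or }\ (b=a\text{ and }\xi\prec x).\tag{1}$$

For $h\ge1$, write $x\sim y$ if $x=y$, or if $x=x'w$ and $y=y'w$ with $|w|=h$ and $x'\approx y'$. This is again a right congruence with convex classes, which we call *$(X,h)$-windows*. Over $\sigma\ge2$ letters there are at most $(|X|+2)\sigma^h$ of them. The window of $x$ is denoted $[x]$.

**Lemma 4.** Suppose that, in some NFA for $L$, the words of each $(X,h)$-window together reach at most $p$ states. Then $L$ has an NFA of width at most $p$, with at most $p$ states per window.

*Proof.* Take the product automaton, with states $([x],r)$ for $x\in I_r$. Put $(K,r)<(K',r')$ if the window $K$ lies strictly before $K'$. Antichains have size at most $p$.

The words of a window share their last letter, and $\{\varepsilon\}$ is the first window. This gives Axiom 1. If $[xa]$ lies strictly before $[ya]$, then $x\prec y$ and $[x]\ne[y]$, so $[x]$ lies strictly before $[y]$. This gives Axiom 2. ∎

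These product automata also satisfy the stricter, input-consistent definition used in [5, 7]. So all our results hold for that definition too.

## 3. The characterization

Fix a complete DFA for $L$ with state set $Q$, initial state $q_0$ and final set $F$, in which all states are reachable. Write $qx$ for the state reached from $q$ on $x$, and extend this notation to sets. Write $x\equiv y$ if $x$ and $y$ act identically on $Q$, and let $\mu$ be the number of classes of $\equiv$. A nonempty word $\gamma$ is *idempotent* if $\gamma\gamma\equiv\gamma$. Every nonempty word has an idempotent power.

**Definition 5.**

- The *anchors* of an idempotent word $\gamma$ are the nonempty sets among
$$\{x\in\Sigma^*\gamma:x\prec\gamma^\omega\},\qquad\{x\in\Sigma^*\gamma:x\succ\gamma^\omega\}.$$
An anchor $A$ comes with its word $\gamma$. Put $Q_A=q_0A$.
- A *link* from an anchor $A$ to an anchor $A'$ of $\gamma'$ is a word $u\in\Sigma^*\gamma'$ with $Au\subseteq A'$.
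- A *route* $(x,u_1,\dots,u_m;t)$ through anchors $A_0,\dots,A_m$, with $m\ge0$, consists of a word $x\in A_0$, links $u_i$ from $A_{i-1}$ to $A_i$, and a word $t$ such that $xu_1\cdots u_mt\in L$.
- A *$p$-cover* of a set $\mathcal A$ of anchors assigns to each $A\in\mathcal A$ a family $\mathcal P_A$ of at most $p$ subsets of $Q_A$, so that every route within $\mathcal A$ has a *chain*. A chain is a choice of sets $P_i\in\mathcal P_{A_i}$ with
$$q_0x\in P_0,\qquad P_{i-1}u_i\subseteq P_i\quad(1\le i\le m),\qquad P_mt\subseteq F.$$

Call a finite set $\Gamma_0$ of idempotent words *dominating* if, for every idempotent word $z$, some member of $\Gamma_0$ fixes $Qz$ pointwise. For example, take a shortest nonempty word for each idempotent action. This *standard* choice has at most $\mu$ words, each of length at most $\mu$.

Given a dominating set $\Gamma_0$, let $\ell$ be twice its maximum word length, and put
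$$\Gamma=\{\rho^\ell:\rho\text{ is a rotation of a word of }\Gamma_0\},\qquad X=\{\gamma^\omega:\gamma\in\Gamma\}.$$
If $uv$ is idempotent and $\rho=vu$, then $\rho^j\equiv\rho^2$ for all $j\ge2$. So the words of $\Gamma$ are idempotent, and $\Gamma$ is dominating. The set $X$ is closed under deleting the last letter. Let $\mathcal A(\Gamma_0)$ be the finite set of anchors of words of $\Gamma$.

**Theorem 6.** For every dominating set $\Gamma_0$ and every $p\ge1$, the following are equivalent.

(a) $\operatorname{width}^N(L)\le p$.

(b) The set of all anchors has a $p$-cover.

(c) $\mathcal A(\Gamma_0)$ has a $p$-cover.

The implication (b)⇒(c) is immediate.

### 3.1 Proof of (a)⇒(b)

Fix an NFA for $L$ with a co-lex order of width at most $p$. Let $A$ be an anchor of $\gamma$. The sets $A\gamma^k$ decrease as $k$ grows.

**Claim.** For large $k$, the sets $I_r\cap A\gamma^k$ take at most $p$ nonempty values as $r$ varies.

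Call $r$ *persistent* if $I_r$ meets every $A\gamma^k$. For large $k$, the other states give the empty set. It suffices to show that persistent states $r<r'$ give the same set for large $k$, since distinct values then come from an antichain.

Suppose $A$ lies below $\gamma^\omega$. Then any fixed word of $A$ is below all words of $A\gamma^k$ once $k$ is large. Fix $y_0\in I_{r'}\cap A$. For large $k$, each $x\in I_r\cap A\gamma^k$ is above $y_0$, so $x\in I_{r'}$ by Lemma 3. Conversely, each $y\in I_{r'}\cap A$ is below some word of $I_r$, by persistence, so $y\in I_r$. If $A$ lies above $\gamma^\omega$, exchange $r$ with $r'$ and "above" with "below". This proves the claim.

Choose such a $k$, put $\pi_A=\gamma^k$, and let $\mathcal P_A$ consist of the nonempty sets $q_0(I_r\cap A\pi_A)$.

Consider a route $(x,u_1,\dots,u_m;t)$, and write $\pi_i=\pi_{A_i}$. Since $x$ and the links end with the respective idempotent words, $x\pi_0\equiv x$ and $u_i\pi_i\equiv u_i$. So the NFA has an accepting run on $x\pi_0u_1\pi_1\cdots u_m\pi_mt$. Let $r_i$ be its state after $\pi_i$, and put $Y_i=I_{r_i}\cap A_i\pi_i$. Then
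$$x\pi_0\in Y_0,\qquad Y_{i-1}u_i\pi_i\subseteq Y_i,\qquad Y_mt\subseteq L.$$
Hence the sets $P_i=q_0Y_i$ form a chain. ∎

### 3.2 Proof of (c)⇒(a)

We insert words into the input, at bounded intervals, so that it becomes a route. The insertions will change neither the DFA state nor the $\approx$-class.

By the Fine–Wilf theorem [4], two sequences with periods $i$ and $j$ that agree on $i+j$ consecutive positions are equal. So distinct members of $X$ differ within their last $\ell$ letters. This gives:

> (∗) Two words with the same last $\ell$ letters lie on the same side of every $\xi\in X$ that does not end with those letters. At most one $\xi\in X$ does end with them.

In particular, each anchor in $\mathcal A(\Gamma_0)$ lies within one $\approx$-class.

Call a word $w$ *good* if $w=w'v$ with $|v|\ge\ell$ and $w\equiv w'$. Put $R=\ell\mu$. Every word of length $R$ has a good prefix, by the pigeonhole principle applied to its prefixes of lengths $0,\ell,\dots,\mu\ell$.

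**Lemma 7 (insertion).** For every good word $w$ there are $\gamma\in\Gamma$ and $z\in\Sigma^*$ such that:

1. $w\gamma z\equiv w$;
2. if $x\in\Sigma^*w$ and $A$ is the anchor of $\gamma$ containing $x\gamma$, then $yz\approx x$ for all $y\in A$.

*Proof.* First suppose that the last $\ell$ letters of $w$ are those of $\gamma^\omega$ for some $\gamma=\rho^\ell\in\Gamma$. Take $z=\varepsilon$. Since $w$ ends with $\rho^2$, we have $w\gamma\equiv w$. The words $x$ and $y$ have the same last $\ell$ letters and lie on the same side of $\gamma^\omega$. So $x\approx y$ by (∗).

Otherwise, write $w=w'v$ as in the definition, so that $wv\equiv w$. Let $z$ be an idempotent power of $v$, and let $\gamma\in\Gamma$ fix $Qz$ pointwise. Then
$$w\gamma z\equiv wz\gamma z\equiv wzz\equiv w.$$
Both $x$ and $yz$ end with $v$, and no member of $X$ ends with the last $\ell$ letters of $v$. So $yz\approx x$ by (∗). ∎

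Fix a choice of $(\gamma,z)$ for each good word. Call a word $c$ a *checkpoint* if it has a good suffix of length at most $R$. Let $\gamma_c,z_c$ be the words chosen for its shortest good suffix, and let $A_c$ be the anchor of $\gamma_c$ containing $c\gamma_c$.

We use $(X,2R)$-windows, and attach to each window $K=[x]$ a family $\mathcal S_K$ of at most $p$ subsets of $Q$.

- If no prefix of $x$ is a checkpoint, then $|x|<R$ and $K=\{x\}$. Put $\mathcal S_K=\{\{q_0x\}\}$.
- Otherwise write $x=cu$, where $c$ is the longest prefix that is a checkpoint. Put
$$\mathcal S_K=\{\,q_0K\cap Pz_cu:P\in\mathcal P_{A_c}\}.$$

The second definition depends only on $K$. This is clear if $|x|<2R$. Otherwise $x=x'w$ with $|w|=2R$. Since $|u|<R$, the word $w$ determines $u$, $\gamma_c$ and $z_c$. Together with the $\approx$-class of $x'$, it also determines the side of $\gamma_c^\omega$ on which $c$ lies.

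Define an NFA with states $(K,S)$ for $S\in\mathcal S_K$. Its initial state is $([\varepsilon],\{q_0\})$, and $(K,S)$ is final if $S\subseteq F$. It has a transition $([x],S)\xrightarrow{a}([xa],S')$ whenever $Sa\subseteq S'$. By Lemma 4, it remains to show that this NFA accepts $L$.

Any run on $x$ ends in a state $([x],S)$ with $q_0x\in S$. So every accepted word is in $L$.

Conversely, let $x\in L$. If no prefix of $x$ is a checkpoint, the singleton sets give an accepting run. Otherwise let $c_0,\dots,c_m$ be its checkpoint prefixes, with $c_i=c_{i-1}v_i$ and $x=c_mt$. Abbreviate their data to $\gamma_i,z_i,A_i$.

For $y\in A_{i-1}$, Lemma 7 gives $yz_{i-1}v_i\approx c_i$, and hence $yz_{i-1}v_i\gamma_i\in A_i$. Lemma 7 also gives $c_i\gamma_iz_i\equiv c_i$. Therefore
$$(c_0\gamma_0,\ z_0v_1\gamma_1,\ \dots,\ z_{m-1}v_m\gamma_m;\ z_mt)$$
is a route. Let $P_0,\dots,P_m$ be a chain for it.

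For a prefix $y$ of $x$ shorter than $c_0$, put $S_y=\{q_0y\}$. For a prefix $y=c_iu$ whose longest checkpoint prefix is $c_i$, put $S_y=q_0[y]\cap P_iz_iu$. We check that $S_ya\subseteq S_{ya}$ for each prefix $ya$.

- If $ya$ is not a checkpoint, this is immediate.
- If $ya=c_0$, it follows from $q_0c_0=q_0c_0\gamma_0z_0\in P_0z_0$.
- If $ya=c_i$ with $i\ge1$, then $S_ya\subseteq q_0[c_i]\cap P_{i-1}z_{i-1}v_i$. All words of $[c_i]$ have the same shortest good suffix, so $\gamma_iz_i$ fixes $q_0[c_i]$ pointwise. Hence $S_ya\subseteq P_{i-1}z_{i-1}v_i\gamma_iz_i\subseteq P_iz_i$.

Finally, $S_x\subseteq P_mz_mt\subseteq F$. So $x$ is accepted, and Theorem 6 is proved. ∎

**Proof of Theorem 1(1).** Use the minimal DFA and the standard $\Gamma_0$. Then $|X|\le\mu^2$ and $2R\le4\mu^2$. The NFA above has at most $p=\operatorname{width}^N(L)\le n$ states per window. ∎

## 4. Membership in NEXPTIME and NP

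**Lemma 8.** Suppose that, for every $A\in\mathcal A(\Gamma_0)$, words induce at most $\nu$ maps $Q_A\to Q$. Then one can test whether given families form a $p$-cover in time polynomial in $|Q|$, $|\Sigma|$, $\nu$, $2^p$ and the total length of $\Gamma_0$.

*Proof.* Sort $X$ by the last $\ell$ letters, and use (1) to compute the action of letters on $\approx$-classes. A graph search over pairs (class, state) finds the sets $Q_A$.

Let $A'$ be an anchor of $\gamma'$. The links from $A$ to $A'$ are the words $u\gamma'$ for which the $\approx$-class of $Au$ lies on the same side of $(\gamma')^\omega$ as $A'$. So a search over pairs (class of $Au$, action of $u$ on $Q_A$) finds all maps induced by links. It also finds all maps induced by arbitrary words.

After $(x,u_1,\dots,u_m)$, record the triple $(A_m,q,\mathcal E)$. Here $q=q_0xu_1\cdots u_m$, and $\mathcal E\subseteq\mathcal P_{A_m}$ is the set of possible last members of a chain, ignoring the final condition. The next triple depends only on this triple, the next anchor and the map of the link. So all reachable triples can be enumerated. The families fail to be a cover exactly when, for some reachable triple and some word $t$, we have $qt\in F$ but $Pt\not\subseteq F$ for all $P\in\mathcal E$. ∎

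**The general problem is in NEXPTIME.** Given an NFA with $n$ states, accept if $p\ge n$. Otherwise determinize it and compute the standard $\Gamma_0$. Here $\nu\le\mu\le2^{n^2}$. Guess the families, which have exponential total size, and apply Lemma 8.

**For fixed $p$ and DFA input, the problem is in NP.** Minimize the DFA, and put $n=|Q|$ and $d=2^{p+1}$. Let $L_q$ be the language accepted from $q$, and put $K(P)=\bigcap_{q\in P}L_q$. In any cover, the routes with $m=0$ give
$$L_q=\bigcup\{K(P):q\in P\in\mathcal P_A\}\qquad(q\in Q_A).\tag{2}$$
So width at most $p$ implies $|Q_A|\le2^p$ for every anchor. Then $|Q\gamma|\le d$ for every idempotent word $\gamma$.

We may therefore reject if some nonempty word fixes $d+1$ distinct states. This is a cycle test in $Q^{d+1}$.

Otherwise, consider each nonempty set $S$ that is fixed pointwise by a nonempty word. It has at most $d$ elements. Find a shortest such word $w_S$, of length at most $n^d$. The action of $w_S$ has at most $d$ periodic states, so $w_S^{\,n\cdot d!}$ is idempotent.

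These idempotent words form a dominating set of polynomial total length. Also $|Q_A|\le d$ for every anchor, so $\nu\le n^d$. Thus a cover has polynomial size, and Lemma 8 checks it in polynomial time.

## 5. Hardness for $p\ge4$

We reduce from 3-colourability of a simple graph $G$. This problem is NP-complete for an *explicit* graph. It is NEXPTIME-complete for a *succinct* graph, whose adjacency relation is given by a Boolean circuit [11, 13].

### 5.1 Binary encoding

We describe languages over *symbols*, which are bit strings of one common length. The symbol $b_1\cdots b_k$ is written as the block $110\,b_10\,b_20\cdots b_k0$, of length $B$. In a sequence of blocks, $11$ occurs only at the start of a block. We identify symbols with their blocks.

**Lemma 9.** Consider an NFA over symbols in which each symbol enters at most $p$ states. Its binary encoded language has nondeterministic width at most $p$.

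*Proof.* Use the binary automaton that stores a state and the current incomplete block. For a prefix of a block sequence, the last $2B$ letters determine the last complete block and the incomplete one. So each $(\emptyset,2B)$-window reaches at most $p$ states, and Lemma 4 applies. ∎

### 5.2 The languages

Let $T=\{1,2,3,a,b,c\}$. Define five maps on $T\cup\{\top\}$, where every unspecified value is $\top$:

- $f_0$ and $f_1$ are the identity;
- $f_2$ fixes $1,2,3,a$;
- $f_3$ fixes $1,2,3$ and sends $b$ to $a$;
- $f_4$ sends $1\mapsto2\mapsto3\mapsto1$.

Let $H$ be a labelled digraph whose nodes are the vertices and edges of $G$. Every node $v$ has loops $(v,0,v)$ and $(v,1,v)$. Every edge $e=\{u,u'\}$ with $u<u'$ also has arcs $(e,2,u)$, $(e,3,u')$ and $(e,4,e)$. Nodes are named by bit strings of one length, logarithmic in the size of $G$.

A *step* is a symbol $(v,i,v')$, where $v,v'$ are arbitrary bit strings of that length and $0\le i\le4$. It is *legal* if it is an arc of $H$. In the succinct case, a step also lists gate values for a fixed polynomial-size circuit recognizing the arcs, and legality requires these values to be correct.

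A sequence of steps is a *walk* if all its steps are legal and each starts where the previous one ends. For any sequence $w$ of steps, let $r\cdot w$ be the result of applying their maps $f_i$ to $r$ in order.

In the succinct case there is a polynomial number $N$ of *tests*, such that a sequence is a walk exactly when no test fires in it. A test fires at a step either because one particular gate or output condition fails, or because one particular bit of its source differs from that bit of the previous target. A polynomial-size DFA can monitor any single test.

Our languages consist of words $[\alpha\rangle\,w\,\langle\beta]$: a start symbol, a sequence of steps, and an end symbol. Here $\alpha,\beta\in T\cup J$, where $J$ is a set of size $p-4$ disjoint from $T$.

**The language $L_1$** is defined for any fixed $p\ge4$. It contains:

- the words $[r\rangle w\langle t]$ with $r,t\in T$, such that $w$ is not a walk or $r\cdot w\ne t$;
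- all words $[j\rangle w\langle j]$ with $j\in J$.

For explicit $G$ there are polynomially many symbols, so $L_1$ has a polynomial-size DFA. For succinct $G$ it has a polynomial-size NFA, which guesses a firing test or checks one of the other conditions.

**The language $L_2$** is defined for succinct $G$, with $J=(T\cup\{\top\})\times\{1,\dots,N\}$ and $p=7N+4$. It is accepted by the following machine with memory $(r,j)$.

- A start symbol $r\in T$ sets the memory to $(r,0)$. A start symbol $(r,j)\in J$ sets it to $(r,j)$.
- A step applies its map to $r$. If $j\ge1$ and test $j$ fires, it also resets $j$ to $0$.
- Memory $(r,j)$ with $j\ge1$ accepts only the end symbol $(r,j)$.
- Memory $(r,0)$ accepts the end symbols $t\in T\setminus\{r\}$ and $(r,1),\dots,(r,N)$.

The machine monitors at most one test, so $L_2$ has a polynomial-size DFA.

All three automata can be built in polynomial time. The next proposition therefore gives every lower bound in the last two columns of Theorem 2.

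**Proposition 10.** For $L\in\{L_1,L_2\}$, we have $\operatorname{width}^N(L)\le p$ if and only if $G$ is 3-colourable.

### 5.3 From a colouring to an NFA

Let $\chi$ be a proper colouring with colours $1,2,3$. For each node $v$, choose a bijection $\Lambda_v$ from $T$ to the six 2-subsets of $Z=\{0,1,2,3\}$, subject to the following conditions:

- $\Lambda_v(i)=\{0,i\}$ for $i=1,2,3$;
- for a vertex $u$, $\Lambda_u(a)=\{1,2,3\}\setminus\{\chi(u)\}$;
- for an edge $e=\{u,u'\}$ with $u<u'$, $\Lambda_e(a)=\Lambda_u(a)$ and $\Lambda_e(b)=\Lambda_{u'}(a)$.

The last condition can be met because $\chi(u)\ne\chi(u')$. For bit strings that are not nodes, choose any bijection.

Say that $S\subseteq Z$ *represents* $r\in T$ at $v$ if $S=\Lambda_v(r)$, and represents $\top$ if $|S|\ge3$. If $S$ represents $r$ at $v$ and $t\in T$, then
$$S\not\subseteq\Lambda_v(t)\iff r\ne t.\tag{3}$$

For each arc $(v,i,v')$ there is a relation $h$ on $Z$ that sends every set representing $r$ at $v$ to a set representing $f_i(r)$ at $v'$.

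- For $i=0,1$, take the identity.
- For $i=2,3$, let $k=\chi(v')$. Put $h(k)=\{0,k\}$ and fix the other points. This fixes the three pairs containing $0$ and the pair $\{1,2,3\}\setminus\{k\}$. It enlarges the other two pairs and shrinks no set.
- For $i=4$, put $h(0)=\{0\}$ and $h(k)=\{0,f_4(k)\}$ for $k\ne0$. This rotates the pairs containing $0$. Every set with two nonzero points goes to a set of size at least 3.

We now build an NFA over symbols. Each start or end symbol enters one state of its own. Each step enters its own copy of the $p$-element set $Z\cup J$, so a transition may depend on the previous step. The transitions on the first step are chosen to establish the invariant stated below. Words with no steps are handled directly. After a step with target $v$, a state $k\in Z$ accepts the end symbols $t\in T$ with $k\notin\Lambda_v(t)$. A state in $J$ accepts only its own end symbol.

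*For $L_1$*, states in $J$ keep their index. States in $Z$ follow $h$ on a legal step that starts at the previous target. On any other step they go to all of $Z$.

The invariant is that, after $[r\rangle w$, the reached set represents $r\cdot w$ at the last target if $w$ is a walk, and represents $\top$ otherwise. After $[j\rangle w$ it is $\{j\}$.

*For $L_2$*, states in $Z$ follow $h$ if no test fires, and have no transition otherwise. On a step with map $f$ and target $v'$, the state $(r,j)$ goes to $(f(r),j)$. If test $j$ fires, it also goes to all states $(f(r),j')$ and to all members of a fixed set representing $f(r)$ at $v'$.

The invariant is that memory $(r,j)$ with $j\ge1$ corresponds to the reached set $\{(r,j)\}$. Memory $(r,0)$ corresponds to $\{(r,1),\dots,(r,N)\}\cup S$, where $S$ represents $r$ at the last target. When some test $j$ fires, the old set $S$ is lost, but the state $(r,j)$ creates the correct new one.

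In both cases (3) shows that the NFA accepts the right language. Lemma 9 gives width at most $p$.

### 5.4 From an NFA to a colouring

Suppose $\operatorname{width}^N(L)\le p$. By Theorem 6, take a $p$-cover of all anchors of the minimal DFA.

For a node $v$, let $\gamma_v$ be an idempotent power of the legal step $(v,0,v)$. Let $\kappa_v$ be the legal step $(v,1,v)$ followed by $\gamma_v$. Since $\kappa_v$ is not a suffix of $\gamma_v^\omega$, all words ending with $\kappa_v$ lie in a single anchor $A_v$ of $\gamma_v$. Hence each such word is a link from any anchor to $A_v$.

Put $q_{v,\alpha}=q_0[\alpha\rangle\kappa_v$. Both languages have the following properties, for every walk $w$ and all $r,t\in T$ and $j\in J$.

1. $[r\rangle w\langle t]\in L$ if and only if $r\cdot w\ne t$.
2. $[j\rangle w\langle\beta]\in L$ if and only if $\beta=j$.
3. If $g=(v,i,v')$ is a legal step and $f_i(r)\ne\top$, then $q_{v,r}\,g\kappa_{v'}=q_{v',f_i(r)}$. Indeed, these two states accept the same language.

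Call $P\in\mathcal P_{A_v}$ *free* if it contains no state $q_{v,j}$ with $j\in J$. By property 2, the routes $([j\rangle\kappa_v;\langle j])$ need $p-4$ distinct sets, none of them free. So at most four sets are free.

For $r\in T$, now let $\Lambda_v(r)$ be the family of free sets containing $q_{v,r}$. For $t\ne r$, the route $([r\rangle\kappa_v;\langle t])$ gives a set $P\ni q_{v,r}$ with $P\langle t]\subseteq F$. This set is free and omits $q_{v,t}$. So the six families $\Lambda_v(r)$ form an antichain. By Sperner's theorem and its equality case, there are exactly four free sets, and the $\Lambda_v(r)$ are exactly their six 2-subsets.

**Claim.** Let $g=(v,i,v')$ be a legal step, and suppose that $f=f_i$ sends none of $r,r',r''$ to $\top$. Then
$$\Lambda_v(r)\subseteq\Lambda_v(r')\cup\Lambda_v(r'')\ \Longrightarrow\ \Lambda_{v'}(f(r))\subseteq\Lambda_{v'}(f(r'))\cup\Lambda_{v'}(f(r'')).$$

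To prove this, let $P$ be either member of $\Lambda_{v'}(f(r))$. Choose $t\ne f(r)$ such that the other member lies in $\Lambda_{v'}(t)$. Take a chain $P_0,P_1$ for the route $([r\rangle\kappa_v,\ g\kappa_{v'};\langle t])$. Both sets are free, by property 2. The set $P_1$ contains $q_{v',f(r)}$ and omits $q_{v',t}$, so $P_1=P$. The set $P_0$ contains $q_{v,r}$, so by hypothesis it contains $q_{v,r'}$ or $q_{v,r''}$. By property 3, $P$ contains $q_{v',f(r')}$ or $q_{v',f(r'')}$. This proves the claim.

Fix an edge $e=\{u,u'\}$ with $u<u'$. Suppose that two of $\Lambda_e(1),\Lambda_e(2),\Lambda_e(3)$ are disjoint. By cyclic symmetry, assume they are the first two. Their union contains $\Lambda_e(3)$. The claim for $f_4$ then gives $\Lambda_e(1)\subseteq\Lambda_e(2)\cup\Lambda_e(3)$. Hence $\Lambda_e(1)\subseteq\Lambda_e(3)$, a contradiction.

So the complements of these three pairs are $\Lambda_e(a),\Lambda_e(b),\Lambda_e(c)$, in some order. Let $\Lambda_e(a)$ be the complement of $\Lambda_e(i)$, and $\Lambda_e(b)$ the complement of $\Lambda_e(i')$. Then $i\ne i'$.

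By the claim for $f_2$, the set $\Lambda_u(a)\cup\Lambda_u(i)$ contains the four distinct pairs $\Lambda_u(1),\Lambda_u(2),\Lambda_u(3),\Lambda_u(a)$. It therefore has four elements, so $\Lambda_u(a)$ is the complement of $\Lambda_u(i)$. The claim for $f_3$ likewise shows that $\Lambda_{u'}(a)$ is the complement of $\Lambda_{u'}(i')$.

Colour each non-isolated vertex $u$ with the unique $i$ for which $\Lambda_u(i)$ is the complement of $\Lambda_u(a)$. This is a proper 3-colouring, and Proposition 10 follows. ∎

## 6. Width at most three

### 6.1 A polynomial-time algorithm for DFA input

Let $p\le3$. Use the minimal DFA and the polynomially many anchors from Section 4, for which $|Q_A|\le16$. We reduce the existence of a cover to 2-SAT.

**Options.** Let $V_A$ be the lattice of all unions of the languages $L_q$ with $q\in Q_A$, including $\emptyset$. An up-set of $V_A$ is *nontrivial* if it is neither empty nor all of $V_A$. A family of up-sets *separates* if, whenever $v\not\subseteq v'$, some member contains $v$ but not $v'$.

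An *option* for $A$ is a separating family of at most $p$ nontrivial up-sets that is maximal under inclusion among such families. To an up-set $U$ associate $\hat U=\{q\in Q_A:L_q\in U\}$.

If a cover exists, then one is obtained by choosing an option for each anchor and taking its sets $\hat U$. To see this, first discard the sets $P$ with $P=\emptyset$ or $K(P)=\emptyset$, which occur in no chain. The up-sets $U_P=\{v:K(P)\subseteq v\}$ are then nontrivial, and they separate by (2).

Replacing each $P$ by $\hat U_P\supseteq P$ preserves chains. Indeed, $Pu\subseteq P'$ implies $uK(P')\subseteq K(P)$, and $Pt\subseteq F$ implies $t\in K(P)$. Finally, adding sets does no harm, so each family can be enlarged to an option.

Call an option *low* if each of its sets $\hat U$ that occurs in a chain has the form $\{q\in Q_A:L_{q'}\subseteq L_q\}$ for some $q'\in Q_A$. Call it *high* if each has the form $\{q\in Q_A:qt\in F\}$ for some word $t$.

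**Lemma 11.** An anchor has at most two options. If it has two, one is low and the other is high.

*Proof.* If $V_A$ has at most $p$ nontrivial up-sets, there is at most one option. Otherwise each option has exactly $p$ members. Recording membership in them gives an order embedding $V_A\to2^{\{1,\dots,p\}}$ that preserves bottom and top. For $p\le2$, such an embedding is unique up to permuting coordinates.

Let $p=3$, and let $W$ be $V_A$ without its bottom and top. Then $|W|\ge2$, and $W$ embeds into the poset of sets $1,2,3,12,13,23$.

Suppose $W$ has a comparable pair. Permute coordinates so that its image is $1\subset12$. Comparison with this pair determines the image of every other element, except for a choice between $3$ and $23$. That choice is forced if the element is comparable to another one, or if some element has image $2$ or $13$. So it remains open only when $W$ is a 2-chain plus an isolated point.

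If $W$ has no comparable pair, it is an antichain of size 2 or 3. An antichain of size 3 goes to the three singletons or to the three pairs.

Thus only three lattices have more than one option. In each, the two options are
$$\{\uparrow\! w:w\in W\}\qquad\text{and}\qquad\{V_A\setminus\downarrow\! w:w\in W\},$$
where, for $|W|=2$, the first also includes the up-set consisting of the top, and the second also includes $V_A\setminus\{\emptyset\}$.

In these lattices each $w\in W$ has a unique lower cover, so $w=L_{q'}$ for some $q'\in Q_A$. It also has a unique upper cover $w^*$. Any $t\in w^*\setminus w$ then satisfies $t\in v\iff v\not\subseteq w$ for all $v\in V_A$.

The two extra sets also have the required forms when they occur in a chain. The first is then nonempty, so the top is some $L_{q'}$. The second is then mapped into $F$ by some word. So the first option is low and the second is high. ∎

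**Lemma 12.** Fix an option for every anchor. In a route without a chain and with $m$ minimal, no anchor $A_i$ with $0<i<m$ has a low or high option.

*Proof.* Suppose the option at $A_i$ is low. The shorter route $(x,u_1,\dots,u_i;u_{i+1}\cdots u_mt)$ has a chain ending in some $P_i=\{q:L_{q'}\subseteq L_q\}$. Choose $x'\in A_i$ with $q_0x'=q'$. Then $(x',u_{i+1},\dots,u_m;t)$ is a shorter route. Its chain starts with a set $P_i'\ni q'$. Since $P_i'$ comes from an up-set, $P_i\subseteq P_i'$.

Suppose instead that the option is high. The shorter route $(xu_1\cdots u_i,\ u_{i+1},\dots,u_m;t)$ has a chain starting with some $P_i'=\{q:qt'\in F\}$. Then $(x,u_1,\dots,u_i;t')$ is a shorter route, and its chain ends in a set $P_i\subseteq P_i'$.

In both cases the two chains join at $P_i'$ into a chain for the original route, a contradiction. ∎

Compute all options by brute force, since the lattices have constant size. Reject if some anchor has none. Give each anchor with two options a Boolean variable.

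By Lemmas 11 and 12, it suffices to consider routes whose interior anchors have only one option. For each pair of endpoints and each choice of their options, the search of Lemma 8 decides whether all such routes have chains. If they do not, forbid that choice by a clause with at most two literals. A cover exists exactly when the resulting 2-CNF formula is satisfiable. This proves membership in P.

### 6.2 NFA input

The algorithm above has a fixed number of stages: minimization, finding lexicographically first shortest cycles in fixed powers of $Q$, the searches of Lemma 8, and 2-SAT. Each is a logarithmic-space computation with graph reachability queries. By Savitch's theorem, the whole algorithm runs in polylogarithmic space. Running it on the subset automaton, generated on demand, takes polynomial space.

For hardness, reduce from universality of an NFA language $K\subseteq\{0,1\}^*$, which is PSPACE-complete [3]. Let $c$ be a new largest letter, and put
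$$L=Kc^+\cup\{0,1\}^*(c^{p+1})^+.$$
If $K$ is universal, then $L=\{0,1\}^*c^+$, which has width 1 by Lemma 4.

Otherwise choose $x\in\{0,1\}^*\setminus K$ and an idempotent power $\gamma$ of $c^{p+1}$. Its only anchor is $\Sigma^*\gamma$. The routes $(xc^i\gamma;c^{p+1-i})$ for $0\le i\le p$ need $p+1$ distinct sets. So the width exceeds $p$. This completes the proof of Theorem 2. ∎

## 7. Optimal NFAs can be doubly exponential

We prove Theorem 1(2), using the encoding of Section 5.1. A step is now a pair $(i,b)$ with $0\le i<2^k$ and $b\in\{0,1\}$. For consecutive steps with numbers $i'$ and $i$, test $j\le k$ fires if $i$ and $(i'+1)\bmod2^k$ differ in bit $j$. Test $k+1$ fires if $i'=2^k-1$. Put
$$L=\{[j\rangle w\langle j]:1\le j\le k+1,\ \text{test $j$ never fires in }w\}.$$
With numbers written least significant bit first, each test needs $O(k)$ states. So $L$ has a DFA with $O(k^2)$ states.

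Among any $2^k+1$ consecutive steps, some test fires. Consider the partial DFA that stores $j$, the last symbol and the incomplete block, and stops when test $j$ fires. Each $(\emptyset,(2^k+4)B)$-window reaches at most $k$ of its states. By Lemma 4, $\operatorname{width}^N(L)\le k$.

Now take any NFA for $L$ with a co-lex order of width at most $k$. There are $2^{2^k}$ words
$$w=(0,b_0)(1,b_1)\cdots(2^k-1,b_{2^k-1}),$$
and no test fires in any of them. For each such $w$ and each $j$, choose an accepting run on $[j\rangle w\langle j]$, and let $r_{w,j}$ be its state before the end symbol. This state determines $j$, because start and end symbols must match.

So $r_{w,1},\dots,r_{w,k+1}$ are distinct, and two of them are comparable, say $r_{w,j}<r_{w,j'}$. Assign this ordered pair of states to $w$.

Suppose two words $w\prec w'$ receive the same pair. They have equal length, so $[j'\rangle w\prec[j\rangle w'$. By Lemma 3, the word $[j\rangle w'$ also reaches $r_{w,j'}$. The NFA then accepts $[j\rangle w'\langle j']$, which is not in $L$.

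Thus the assignment is injective, and the NFA has at least $\sqrt{2^{2^k}}=2^{2^{k-1}}$ states. ∎
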